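# Exact minimax change detection for dependent observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve Lorden's minimax change detection problem, at every false alarm level, for observations with general dependence. The result covers Markov chains, autoregressions, hidden Markov models, finitely many post-change alternatives, and changes restricted to observable trigger times. When the likelihood ratio is a product of one-step factors, the optimal rule is a CUSUM whose reflecting barrier and threshold depend on the current state. For Pollak's criterion we prove that a least favourable prior exists and find the form of every minimax rule. For i.i.d. data with an atomless likelihood ratio this rule is unique and nonrandomized, and it need not be an equalizer. For Brownian motion we prove that no two-sided CUSUM is Lorden-minimax and that no Shiryaev–Roberts rule, with any head start, is Pollak-minimax.

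## 1. Introduction

The law of an observed sequence changes at an unknown time. We want the smallest worst-case mean detection delay among rules whose mean time to false alarm is at least $\gamma$. Moustakides [14] showed that the two standard forms of this problem differ in what the mechanism triggering the change may see. It sees the whole past in Lorden's criterion [9] and nothing in Pollak's [18]. He also introduced a variant in which the change can occur only at observable trigger times.

**Known results for Lorden's criterion.** Page's CUSUM is exactly optimal for i.i.d. data [11, 21], Brownian motion [2, 23] and Lévy processes [3]. It remains optimal for dependent data if the conditional law of the likelihood ratio does not depend on the past [12], and for Itô processes if time is replaced by a Kullback–Leibler clock [13]. A modified CUSUM is optimal for Brownian motion with Poisson triggers [14].

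For general dependent data and hidden Markov models, the known optimality results are asymptotic [4, 8]. The exact results concern other criteria: Bayesian or fixed-weight risks [7, 27], or the probability of detection in one step [16, 17]. With several alternatives, the problem has been open even for a two-sided change in a Brownian drift, where the two-sided CUSUM is asymptotically optimal [5, 6, 15].

**Known results for Pollak's criterion.** The randomized Shiryaev–Roberts–Pollak (SRP) rule is within $o(1)$ of optimal as $\gamma\to\infty$, and so is the Shiryaev–Roberts (SR) rule with a suitable head start [18, 19, 25]. In one exponential model with small $\gamma$, the latter is optimal and SRP is not [20].

Recently Tajer [24] wrote the i.i.d. problem as an infinite linear program and proved that an optimizer exists. He showed that the *truncated* programs are solved by SR rules with time-varying weights and thresholds, whose risks converge to the optimum. He also solved some special models, including a Bernoulli model in which the constant-threshold SR family is suboptimal.

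**What is new.**

1. Theorems 1 and 2 solve Lorden's problem for dependent data, with or without trigger times, and with several alternatives.
2. Theorems 3 and 4 give a least favourable change mechanism and the form of the exact, untruncated Pollak-minimax rule. They also give uniqueness, non-optimality of SRP at every level, and failure of the equalizer principle on which SRP was built.
3. Theorem 5 shows that the standard Brownian candidates are never optimal.

**Sources of the ideas.** The game against a data-dependent change mechanism comes from [14, 21]. Compactness of randomized stopping times goes back to [1], and the linear program for Pollak's problem is in [24]. Using accumulated Lagrange multipliers as a state variable comes from contract theory [10, 26]. State-dependent weights and thresholds appear in the Shewhart test of [16]. To my recollection Moustakides has suggested the analogous Markov CUSUM in lectures; I know of no earlier proof of its optimality.

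## 2. Setting and results

### 2.1 The problem

The observations $X_0,X_1,\dots$ take values in standard Borel spaces, and $\mathcal F_n=\sigma(X_0,\dots,X_n)$. The initial value $X_0$ may be constant. The no-change law is $P$. For $i$ in a finite set $\{1,2,\dots\}$, let $P_k^i$ be the law when a change of type $i$ occurs just after time $k$. It has density $L^i_{k,n}>0$ with respect to $P$ on $\mathcal F_n$, and $L^i_{k,k}=1$.

A *rule* $T$ is a possibly randomized stopping time. Put $Y_n=P(T>n\mid\mathcal F_n)$ and $Y_{-1}=1$. Every adapted nonincreasing $[0,1]$-valued process arises in this way, and we identify $T$ with $Y$. Then
$$ET=E\sum_{n\ge0}Y_n,\qquad \Delta_n^i:=E_n^i[(T-n)^+\mid\mathcal F_n]=E\Big[\sum_{j\ge n}L^i_{n,j}Y_j\,\Big|\,\mathcal F_n\Big].$$

The change mechanism sees a filtration $\mathcal G_n\subset\mathcal F_n$. It may act at time $n$ only on an event $A_n\in\mathcal G_n$, with $A_0=\Omega$. As in [14], the risk is
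$$\mathcal J(T)=\sup_{n,i}\ \operatorname*{ess\,sup}_{A_n}\frac{E[\Delta_n^i\mid\mathcal G_n]}{E[Y_n\mid\mathcal G_n]},\qquad 0/0=0 .$$
With $A_n=\Omega$, the choice $\mathcal G=\mathcal F$ gives Lorden's criterion, and trivial $\mathcal G$ gives Pollak's. A rule is *minimax at level $\gamma$* if it minimizes $\mathcal J$ subject to $ET\ge\gamma$.

For $d\ge1$ define the slacks
$$s_n^i=1_{A_n}E[dY_n-\Delta_n^i\mid\mathcal G_n].$$
The *constraints at time $n$* are $s_n^i\ge0$ for all $i$. A rule is *feasible* if it satisfies all constraints, that is, if $\mathcal J(T)\le d$. If $T$ is feasible, so is $T\wedge N$. Let $\Gamma(d)$ be the supremum of $ET$ over feasible rules.

Some hypothesis is needed to prevent the data from becoming perfectly informative. Put
$$I_k=A_k\cap\{P_k^1(L^1_{k,k+m}>K\mid\mathcal F_k)\le1/4\}.$$
We use a weak condition and a uniform one.

* **(W)** For each $m$ there are $K\ge1$ and $c>0$ such that
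$$\sum_j\sup_nP(\text{fewer than } cj \text{ of } I_n,\dots,I_{n+j-1}\text{ occur})<\infty.$$
* **(U)** For each $m$ there is $K\ge1$ with $P(I_k)=1$ for all $k$.

Condition (U) implies (W), and it holds for i.i.d. models with $A_n=\Omega$. Section 6 gives further examples.

Under the hypotheses of Theorems 1–4, Lemma 2 below shows that $\Gamma$ is an increasing bijection of $[1,\infty)$. It also shows that minimax rules at level $\gamma=\Gamma(d)$ exist and have risk $d$. We therefore fix $d>1$, and "minimax" refers to this level.

### 2.2 Lorden's criterion

Assume that the likelihood ratios have the form
$$L^i_{k,n}=\pi_k^iB_{k+1}\cdots B_n\mathbf 1. \tag{1}$$
Here $\pi_k^i$ are adapted probability row vectors in $\mathbb R^p$, and $B_n$ are adapted nonnegative $p\times p$ matrices with $E[B_{n+1}\mathbf 1\mid\mathcal F_n]=\mathbf 1$. This includes three main cases.

* **The scalar model**, $p=1$. Here $B_n=\Lambda_n$ is the ratio of the post-change and pre-change conditional densities of $X_n$ given the past. The dependence is arbitrary. This is the general model (1.1) of [14].
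* **Several alternatives.** Take $B_n=\operatorname{diag}(\Lambda_n^1,\dots,\Lambda_n^p)$, and let $\pi^i$ be the unit vectors.
* **Hidden Markov models** whose hidden chain persists through the change. Let $\pi_k$ be the pre-change filter and $B_n(a,b)=Q_{ab}\,g_b(X_n)/f(X_n\mid\mathcal F_{n-1})$. Here $Q$ and $g_b$ are the post-change transition matrix and emission densities, and $f$ is the pre-change predictive density.

For a row vector $x\in\mathbb R_+^p$ write $|x|=x\mathbf 1$. Let $\mathcal K_n=\{\sum_iw^i\pi_n^i:w\ge0\}$ on $A_n$, and $\mathcal K_n=\{0\}$ off $A_n$. Consider the backward recursion
$$\begin{aligned}U_n(y)&=1-|y|+E[V_{n+1}(yB_{n+1})\mid\mathcal F_n],\\ C_n(x)&=\min_{z\in\mathcal K_n}\{d|z|+U_n(x+z)\},\qquad V_n=\max(C_n,0).\end{aligned}\tag{2}$$
Conditional expectations are taken with regular conditional distributions. Write $U_n^N,C_n^N,V_n^N$ for the solution started from $V^N_N=0$.

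**Theorem 1.** *Assume (1), (W) and $\mathcal G=\mathcal F$.*

*(i) As $N\to\infty$ these functions increase a.s. to finite, continuous, convex functions $U_n,C_n,V_n$ that satisfy (2). Moreover $\Gamma(d)=EC_0(0)$.*

*(ii) Put $R_0=0$ and $R_{n+1}=(R_n+z_n)B_{n+1}$, where $z_n=\sum_iw_n^i\pi_n^i$ is any $\mathcal F_n$-measurable minimizer in (2) at $x=R_n$. Every minimax rule satisfies, almost surely,*
$$\inf\{n:C_n(R_n)\le0\}\le T\le\inf\{n:C_n(R_n)<0\},\qquad w_n^is_n^i=0\ \text{ for all } n,i. \tag{3}$$
*If the two bounds agree a.s., their common value is the unique minimax rule. Under (U), conversely, every feasible rule satisfying (3) is minimax.*

*(iii) Suppose that $A_n$ and $\pi_n^i$ are fixed functions of an adapted state $Z_n$, and that the law of $(B_{n+1},Z_{n+1})$ given $\mathcal F_n$ is a fixed function of $Z_n$. Then $C_n(x)=C(Z_n,x)$ and $U_n(x)=U(Z_n,x)$ for fixed functions $C$ and $U$.*

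In the scalar model the solution is a CUSUM. On $A_n$ let $\ell_n$ be the smallest minimizer of $y\mapsto dy+U_n(y)$, and off $A_n$ let $\ell_n=0$. Let $b_n$ be the unique zero of $C_n$.

**Theorem 2.** *In the scalar model, under (W) and with $\mathcal G=\mathcal F$, the rule*
$$R_0=0,\qquad R_{n+1}=\max(R_n,\ell_n)\,\Lambda_{n+1},\qquad T^*=\inf\{n:R_n\ge b_n\} \tag{4}$$
*is minimax when ties are broken as below. If $P(R_n=b_n)=0$ for all $n$, it is the unique minimax rule. In the setting of Theorem 1(iii), $\ell_n=\ell(Z_n)$ and $b_n=b(Z_n)$.*

*Ties.* Carry a sign $\sigma_n\in\{+,-\}$, with $\sigma_0=+$. Write $R_n\succ c$ if $R_n>c$, or if $R_n=c$ and $\sigma_n=+$. Otherwise write $R_n\prec c$. Stop when $R_n\succ b_n$. If $R_n\prec\ell_n$ (a *reset*), draw $\sigma_{n+1}$ afresh, so that the one-sided derivative $\partial_{\sigma_{n+1}}U_n(\ell_n)$ has mean $-d$. Otherwise keep the sign.

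### 2.3 Pollak's criterion and intermediate information

**Theorem 3.** *Assume (U), and let $\mathcal G$ be arbitrary. There are uniformly bounded $\mathcal G$-adapted weights $w_n^i\ge0$ such that every rule satisfies*
$$ET+d\sum_{n,i}E[w_n^iY_n]\le\Gamma(d)+\sum_{n,i}E[w_n^i\Delta_n^i], \tag{5}$$
*with equality for minimax rules. In the scalar model, put $R_0=0$ and $R_{n+1}=(R_n+w_n)\Lambda_{n+1}$. There are $\mathcal F$-adapted thresholds $b_n\in[1,\infty)$ such that every minimax rule satisfies*
$$\inf\{n:R_n\ge b_n\}\le T\le\inf\{n:R_n>b_n\}. \tag{6}$$

Inequality (5) says that $w$, read as a possibly improper prior in the criterion (3.1) of [14], is least favourable. No rule with $ET\ge\Gamma(d)$ has $w$-averaged delay below $d$.

**Theorem 4.** *Consider Pollak's criterion for i.i.d. observations, with $\Lambda_1$ atomless.*

*(a) At every level $\gamma>1$ the minimax rule is unique and nonrandomized. It is $\inf\{n:R_n\ge b_n\}$, with deterministic weights $w_n$ and thresholds $b_n$.*

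*(b) If the support of $\Lambda_1$ is an interval, the SRP rule is not minimax at any level $\gamma>1$.*

*(c) For the change from $N(0,1)$ to $N(\theta,1)$ there is $d_0$ with the following property. For each $d\ge d_0$ and all sufficiently small $\theta>0$, the minimax rule with risk $d$ has $E_1[T-1\mid T>1]<d-\frac12$. In particular, it is not an equalizer.*

### 2.4 Brownian motion

Let $\xi$ be a standard Brownian motion that acquires a drift at the change time. A *two-sided CUSUM*, with parameters $\kappa_i\ge0$ and $0<h_i<\infty$, stops when $y^1_t\ge h_1$ or $y^2_t\ge h_2$, where
$$y_t^1=\sup_{s\le t}\{\xi_t-\xi_s-\kappa_1(t-s)\},\qquad y_t^2=\sup_{s\le t}\{\xi_s-\xi_t-\kappa_2(t-s)\}.$$
An *SR rule* stops when $R_t=R_0L_{0,t}+\int_0^tL_{s,t}\,ds$ reaches $\nu$. Its head start $R_0\in[0,\nu)$ may be random and is independent of $\xi$. This class includes SRP.

**Theorem 5.** *(a) For possible drifts $\theta_1>0>\theta_2$, no two-sided CUSUM is Lorden-minimax.*

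*(b) For a known drift $\theta\neq0$, no SR rule is Pollak-minimax.*

*In each case some randomized rule has strictly smaller risk and strictly larger mean time to false alarm.*

## 3. Preliminaries

Put $m=\lceil2d\rceil$, take the corresponding $K$, and set $\rho=1-1/(4K)$.

**Lemma 1.** *(a) Under (U), the constraints at time $k$ imply $E[Y_{k+m}\mid\mathcal G_k]\le\rho\,E[Y_k\mid\mathcal G_k]$.*

*(b) Assume (U), or assume (W) and $\mathcal G=\mathcal F$. There is a summable sequence $\varepsilon_j$ such that $P(T>n+j)\le\varepsilon_j$ for every $n$ and every rule satisfying the constraints at all times $\ge n$.*

*Proof.* We have $\Delta_k^1\ge mE_k^1[Y_{k+m}\mid\mathcal F_k]$. So on $A_k$ the constraint gives
$$E_k^1[Y_k-Y_{k+m}\mid\mathcal G_k]\ge\tfrac12E[Y_k\mid\mathcal G_k].$$
On $I_k$, splitting according to whether $L^1_{k,k+m}\le K$ gives
$$E_k^1[Y_k-Y_{k+m}\mid\mathcal F_k]\le K\,E[Y_k-Y_{k+m}\mid\mathcal F_k]+Y_k/4 .$$
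These two inequalities prove (a), and (b) follows under (U).

If $\mathcal G=\mathcal F$, they give $E[Y_{k+m}\mid\mathcal F_k]\le\rho Y_k$ on $I_k$. Let $k\ge n$ run through one residue class modulo $m$, and let $N_k$ count the earlier times $l\ge n$ of that class at which $I_l$ occurs. Then $\rho^{-N_k}Y_k$ is a supermartingale along the class. If at least $cj$ of $I_n,\dots,I_{n+j-1}$ occur, some class contains at least $cj/m$ of them. Hence $EY_{n+j+m}$ is at most $m\rho^{cj/m}$ plus the probability in (W). ∎

**Lemma 2.** *Under the hypotheses of Lemma 1(b), the supremum $\Gamma(d)$ is attained, and $\Gamma$ is a continuous, strictly increasing bijection of $[1,\infty)$ with $\Gamma(d)\ge d$. The minimax rules at level $\Gamma(d)$ are exactly the feasible rules with $ET=\Gamma(d)$, and their risk is $d$.*

*Proof.* The set of processes $Y$ is compact in the product of the weak\* topologies of $L^\infty(\mathcal F_n)$. Feasibility says that
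$$E\Big[1_F\sum_{j=n}^NL^i_{n,j}Y_j\Big]\le d\,E[1_FY_n]$$
for all $i$, all $N\ge n$, and all $F\in\mathcal G_n$ contained in $A_n$. This is a closed condition on $(Y,d)$. By Lemma 1(b), $ET$ is continuous on each feasible set. So $\Gamma$ is finite, attained and right-continuous.

Let $Y$ be feasible for $d$. For $0<q<1$, the process $q^nY_n$ is feasible for $1+q(d-1)$. Letting $q\uparrow1$ proves left-continuity.

For $0<\epsilon\le1$ put $Y'_n=(1-\epsilon)Y_n+\epsilon Y_{n-1}$. Then $\Delta_n^i(Y')=\Delta_n^i(Y)+\epsilon Y_{n-1}$ and $dY_n+\epsilon Y_{n-1}\le(d+\epsilon)Y'_n$. So $Y'$ is feasible for $d+\epsilon$, and $\Gamma(d+\epsilon)\ge\Gamma(d)+\epsilon$.

Finally $\Gamma(1)=1$, because for $d=1$ the constraint at time $0$ forces $Y_1=0$. The statement about minimax rules follows from strict monotonicity. ∎

## 4. Bounded multipliers exist

The linear program has infinitely many constraints, so the existence of multipliers is not automatic. We obtain them by showing that a violated constraint can be repaired at a cost proportional to the violation.

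**Proposition 3.** *Let $\mathcal Y$ be one of the following classes:*

* *the rules with $T\le N$, in which case put $M=N$;*
* *under (U), all bounded rules, in which case put $M=4Km$.*

*Let $\Gamma_{\mathcal Y}$ be the supremum of $ET$ over feasible rules in $\mathcal Y$. There are $\mathcal G_n$-measurable $w_n^i\in[0,M/(d-1)]$, vanishing off $A_n$, such that*
$$\mathcal L(Y):=ET+\sum_{n,i}E[w_n^is_n^i(Y)]\le\Gamma_{\mathcal Y}\qquad\text{for all }Y\in\mathcal Y. \tag{7}$$

*Proof.* If $Y\in\mathcal Y$ satisfies the constraints at all times $>n$, then
$$E\Big[\sum_{j>n}Y_j\,\Big|\,\mathcal G_n\Big]\le M\,E[Y_n\mid\mathcal G_n]. \tag{8}$$
This is trivial for the first class and follows from Lemma 1(a) for the second.

We repair a given $Y\in\mathcal Y$ backward in time, starting from a time after which it vanishes. Suppose the constraints hold at all times $>n$. Put
$$S=E[Y_n\mid\mathcal G_n],\qquad v=\max_i(s_n^i)^-,\qquad \lambda=\frac{(d-1)S}{(d-1)S+v},$$
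with $\lambda=1$ if $v=0$. Replace $Y_j$ by $\lambda Y_j$ for every $j>n$. This has four effects.

* On $A_n$ we had $E[\Delta_n^i\mid\mathcal G_n]-S\le(d-1)S+v$. The left side is multiplied by $\lambda$, so the constraints at time $n$ now hold.
* Later slacks are multiplied by $\lambda$, since $\lambda$ is $\mathcal G_n$-measurable. They remain nonnegative.
* Earlier slacks do not decrease.
* By (8), $ET$ decreases by at most $M\,E[(1-\lambda)S]\le\bar w\,Ev$, where $\bar w=M/(d-1)$.

After finitely many steps the rule is feasible. Therefore
$$ET\le\Gamma_{\mathcal Y}+\bar w\,\|s(Y)^-\|\qquad\text{for all } Y\in\mathcal Y. \tag{9}$$
Here $\|u\|=\sum_{n,i}E|u_n^i|$ is the norm of the Banach space of $\mathcal G$-adapted arrays for which it is finite. The dual of this space consists of the uniformly bounded $\mathcal G$-adapted arrays.

By (9), the convex set $\{(s(Y),ET):Y\in\mathcal Y\}$ is disjoint from the open convex set $\{(u,a):a>\Gamma_{\mathcal Y}+\bar w\|u^-\|\}$. The Hahn–Banach theorem separates them. The hyperplane is not vertical, because the second set projects onto the whole space. So there are a dual element $w$ and a constant $c$ with
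$$ET\le c-\langle w,s(Y)\rangle\ \text{ for all } Y\in\mathcal Y,\qquad c-\langle w,u\rangle\le\Gamma_{\mathcal Y}+\bar w\|u^-\|\ \text{ for all } u.$$
The second inequality gives $c\le\Gamma_{\mathcal Y}$ and $0\le w\le\bar w$. Multiply $w_n^i$ by $1_{A_n}$ to finish. ∎

The proof does not use $A_0=\Omega$.

Under (1), put $z_n=\sum_iw_n^i\pi_n^i$, $R_0=0$ and $R_{n+1}=(R_n+z_n)B_{n+1}$. Then $|R_j+z_j|=\sum_{n\le j}\sum_iw_n^iL^i_{n,j}$. Exchanging sums gives, for bounded rules,
$$\mathcal L(Y)=E\sum_nY_ng_n,\qquad g_n=1+d|z_n|-|R_n+z_n|. \tag{10}$$

## 5. Proofs for Lorden's criterion

### Proof of Theorem 1

**Step 1: finite horizon.** Rewrite (2) as
$$C_n^N(x)+|x|=\min_{z\in\mathcal K_n}\Big\{1+(d-1)|z|+E\big[V^N_{n+1}((x+z)B_{n+1})\mid\mathcal F_n\big]\Big\}.$$
Backward induction gives the following facts for $n<N$.

* $C_n^N$ is measurable, continuous and convex in $x$, at most $N-n$, and nondecreasing in $N$.
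* $C_n^N(x)+|x|$ is at least $1$ and is nonincreasing in each coordinate.
* The minimum is attained, and minimizers satisfy $(d-1)|z|\le U_n^N(0)$.

Convexity is preserved because we minimize a jointly convex function over a convex set.

**Step 2: an upper bound.** Take the multipliers of Proposition 3 for horizon $N$, and write $z_n',R_n',g_n'$ for the resulting quantities in (10). Since $z'_n\in\mathcal K_n$,
$$C_n^N(R'_n)\le g'_n+E[V^N_{n+1}(R'_{n+1})\mid\mathcal F_n].$$
Let $T'$ be the first $n\le N$ with $V_n^N(R_n')=0$. Multiply by $1_{\{T'>n\}}$, take expectations and sum over $n$. This gives
$$EC_0^N(0)\le\mathcal L(T')\le\Gamma(d).$$

Now apply the same argument to the model started at time $n$ under $P(\cdot\mid F)$, for $F\in\mathcal F_n$. A feasible rule for that model, extended by $T=n$ off $F$, satisfies the constraints at all times $\ge n$. Lemma 1(b) and monotone convergence give, for the increasing limit $C_n$,
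$$E[C_n(0);F]\le\sum_j\min(P(F),\varepsilon_j). \tag{11}$$
So the variables $C_n(0)$ are uniformly integrable. Under (U), Lemma 1(a) gives in the same way $C_n(0)\le M=4Km$.

**Step 3: the limit.** By monotone convergence, the limit $U_n$ satisfies the first line of (2). By (11) it is a.s. finite. It is lower semicontinuous, being an increasing limit of continuous functions. It is upper semicontinuous, since every finite convex function on a polyhedron is [22, Theorem 10.2]. By Dini's theorem the convergence is locally uniform.

All minimizers lie in the compact set $\{z\in\mathcal K_n:(d-1)|z|\le U_n(0)\}$. So the second line of (2) also passes to the limit, and $C_n$ is continuous. A measurable minimizer exists: take the minimizing weight vector of least Euclidean norm.

**Step 4: an identity.** Let $R_n,z_n,w_n$ be as in (ii). For a bounded feasible rule define the column vectors
$$\delta_n=E\Big[\sum_{j\ge n}Y_jB_{n+1}\cdots B_j\mathbf 1\,\Big|\,\mathcal F_n\Big]=Y_n\mathbf 1+E[B_{n+1}\delta_{n+1}\mid\mathcal F_n].$$
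Then $\Delta_n^i=\pi_n^i\delta_n$. Define the nonnegative variables
$$\begin{aligned}Q_n&=Y_{n-1}V_n(R_n)+R_n\delta_n,\\ \alpha_n&=Y_{n-1}V_n(R_n)-Y_nC_n(R_n)=(Y_{n-1}-Y_n)\,C_n(R_n)^++Y_n\,C_n(R_n)^-,\\ \beta_n&=d|z_n|Y_n-z_n\delta_n=\textstyle\sum_iw_n^is_n^i .\end{aligned}$$
With $y=R_n+z_n$ we have
$$\begin{aligned}Y_nC_n(R_n)&=Y_n(1+d|z_n|-|y|)+E[Y_nV_{n+1}(R_{n+1})\mid\mathcal F_n],\\ R_n\delta_n&=Y_n|y|-z_n\delta_n+E[R_{n+1}\delta_{n+1}\mid\mathcal F_n].\end{aligned}$$
Adding these gives $Q_n=Y_n+\alpha_n+\beta_n+E[Q_{n+1}\mid\mathcal F_n]$. Since $Q_0=C_0(0)$,
$$EC_0(0)=E\sum_{n<N}(Y_n+\alpha_n+\beta_n)+EQ_N. \tag{12}$$

For a general feasible $T$, apply (12) to $T\wedge N$. For $n<N$, truncation leaves $\alpha_n$ unchanged and can only increase $\beta_n$. Letting $N\to\infty$,
$$EC_0(0)\ge ET+E\sum_n(\alpha_n+\beta_n).$$
With Step 2 this proves $EC_0(0)=\Gamma(d)$, which completes (i).

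It also shows that a minimax rule has $\alpha_n=\beta_n=0$ for all $n$. The equation $\alpha_n=0$ says that the rule never stops when $C_n(R_n)>0$ and never continues when $C_n(R_n)<0$. This proves (3). A minimax rule exists by Lemma 2, so the uniqueness statement follows.

**Step 5: the converse and (iii).** Assume (U), and let a feasible $T$ satisfy (3), in the stepwise sense that $\alpha_n=\beta_n=0$ for all $n$. (Thus the converse concerns rules that stop only when $C_n(R_n)\le0$.) On $\{Y_j>0\}$ we have $C_j(R_j)\ge0$, so $|R_j|\le C_j(0)\le M$. In (12) for $T\wedge N$, the $\alpha$-terms vanish and $EQ_N\le M\,EY_{N-1}$. The $\beta$-terms arise only from the truncation, and they total at most
$$E\sum_{j\ge N}Y_j|R_j|\le M\sum_{j\ge N}\varepsilon_j.$$
Letting $N\to\infty$ gives $ET=\Gamma(d)$.

In the setting of (iii), induction shows that $U_n^N(x)$ and $C_n^N(x)$ are functions of $(N-n,Z_n,x)$. Let $N\to\infty$. ∎

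Step 4 applies equally with $C^N$ in place of $C$. Applied to a truncated minimax rule, it gives an error bound for the iteration (2):
$$0\le\Gamma(d)-EC_0^N(0)\le\sum_{j\ge N}\varepsilon_j .$$
Under (U) this decays geometrically.

### Proof of Theorem 2

By convexity, $z=(\ell_n-x)^+$ is a minimizer in (2). This gives the recursion in (4), and
$$C_n(x)=d(\ell_n-x)^++U_n(\max(x,\ell_n)).$$
Since $C_n(x)+x$ is continuous, nonincreasing and at least $1$, the function $C_n$ has a unique zero $b_n\ge1$. The uniqueness and Markov statements now follow from Theorem 1. It remains to show that the tie-breaking rule $T^*$ is minimax.

Put $H_n^\sigma=-\partial_\sigma U_n$ and $D_n^\sigma=-\partial_\sigma V_n\ge0$. Difference quotients of convex functions are monotone, so we may differentiate (2):
$$H_n^\sigma(y)=1+E[\Lambda_{n+1}D^\sigma_{n+1}(y\Lambda_{n+1})\mid\mathcal F_n]. \tag{13}$$
The pair $(R_n,\sigma_n)=(0,-)$ never occurs. So at a reset $\ell_n>0$, and therefore $H_n^+(\ell_n)\le d\le H_n^-(\ell_n)<\infty$. The sign can thus be drawn as required.

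Put $D_n=D_n^{\sigma_n}(R_n)$. There are three cases.

* If $R_n\succ b_n$, then $D_n=0$.
* If $R_n\prec b_n$ and there is a reset, then $D_n=d$.
* Otherwise $D_n=H_n^{\sigma_n}(R_n)$. This is at most $d$ on $A_n$, since $R_n\succ\ell_n$.

Let $\mathcal F'_n=\mathcal F_n\vee\sigma(\sigma_0,\dots,\sigma_n)$. By (13) and the choice of signs,
$$D_n=1+E[\Lambda_{n+1}D_{n+1}\mid\mathcal F'_n]\quad\text{on }\{T^*>n\}. \tag{14}$$
Iterating and dropping the nonnegative remainder gives $E_n[T^*-n\mid\mathcal F'_n]\le D_n\le d$ on $A_n\cap\{T^*>n\}$. So $T^*$ is feasible.

Now put $G_n=V_n(R_n)+R_nD_n$, with $0\cdot\infty=0$. By convexity, $0\le G_n\le C_n(0)$. Also $G_0=C_0(0)$ and $G_{T^*}=0$. On $\{T^*>n\}$, with $y=\max(R_n,\ell_n)$, we have $G_n=U_n(y)+yD_n$, whether or not there is a reset. By (2) and (14) this equals $1+E[G_{n+1}\mid\mathcal F_n']$. Hence
$$\Gamma(d)=E(T^*\wedge n)+E[G_n;T^*>n].$$
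The last term tends to $0$, by the uniform integrability (11) and Lemma 1(b). So $ET^*=\Gamma(d)$. ∎

*Remark.* If $A_n=\Omega$ for all $n$, then $\ell_n>0$. Indeed $D_n^+(0)=\min(d,H_n^+(0))$. Iterating (13) gives $D_n^+(0)=d$, and so $H_n^+(0)=1+d>d$.

## 6. Examples

**Classical cases.** Suppose the conditional law of $\Lambda_{n+1}$ is fixed and $A_n=\Omega$. Then $\ell$ and $b$ are constants, and $R_n/\ell$ is Page's statistic. This recovers the optimality results of [11, 12]. With trigger times, the statistic in (4) is reflected only at triggers, as in the extended CUSUM of [14].

**Markov chains.** For finite chains whose two transition matrices have the same zeros, $\Lambda_n$ is bounded and (U) holds. Apart from ties, the minimax rule is specified by two numbers $\ell(z),b(z)$ for each state $z$.

**Hidden Markov models.** Suppose all emission densities are positive and all pre-change transition probabilities are at least $\epsilon>0$. Let $f_b$ be the pre-change emission densities. Then
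$$L_{k,k+m}\le\prod_{j=k+1}^{k+m}\frac{\sum_bg_b(X_j)}{\epsilon\sum_bf_b(X_j)}.$$
This is tight under $P_k(\cdot\mid\mathcal F_k)$, uniformly in the past. So (U) holds, and Theorem 1(iii) applies with $Z_n$ equal to the filter.

**Several alternatives.** For i.i.d. data the rule stops on entering a fixed convex set $\{C\le0\}$. The function $C$ is strictly decreasing in each coordinate, and $C(0)>0$. So if $(\Lambda^1,\dots,\Lambda^p)$ has a joint density, there are no ties and the minimax rule is unique. An example is a change in one of $p$ independent Gaussian channels.

**Autoregression.** Let $X_{n+1}=aX_n+e_{n+1}$ with standard normal noise. The coefficient changes from $a_0$ to $a_1\ne a_0$, where $|a_0|<1$ and $X_0$ is stationary. We show that (4) is the unique minimax rule and that Page's CUSUM is never minimax.

* *Condition (W).* Given $m$ and $r$, for large $K$ the event $I_k$ contains $\{|X_k|\le r\}$. If fewer than half of $j$ consecutive such events occur, the corresponding sum of $X_k^2$ exceeds $r^2j/2$. That sum is stochastically dominated by $(1-|a_0|)^{-2}\chi^2_j$. For large $r$ the probability is therefore exponentially small in $j$.
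* *No ties.* A tie means $\log b(X_{n+1})=(a_1-a_0)X_nX_{n+1}+c$, with $c$ being $\mathcal F_n$-measurable. For distinct pairs $(s,c)$, the sets $\{x:\log b(x)=sx+c\}$ share at most one point. So only countably many have positive Lebesgue measure. Since $X_n$ has a density, and $X_{n+1}$ has a conditional density, ties have probability zero.
* *Page's rule.* If it were minimax with risk $d>1$, its delay for a change at time $0$ would be at most $1+dP_0(T>1\mid X_0)$. This tends to $1$ as $|X_0|\to\infty$. But $\ell_0>0$, so (3) requires that delay to equal $d$ almost surely.

## 7. Proofs for Pollak's criterion

### Proof of Theorem 3

Take $w$ from Proposition 3 for the class of all bounded rules. Apply (7) to $T\wedge N$ and let $N\to\infty$. Monotone convergence gives (5). For a minimax rule, $ET=\Gamma(d)$ and $s_n^i\ge0$, so equality holds.

In the scalar model, (10) has $g_n=1+(d-1)w_n-R_n$. Define $c_N^N=0$ and
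$$c_n^N(x)=1+(d-1)w_n-x+E\big[c^N_{n+1}((x+w_n)\Lambda_{n+1})^+\mid\mathcal F_n\big].$$
This is the value of continuing at time $n$, with $R_n=x$, in the optimal stopping problem with rewards $g_n$ and horizon $N$. By (7), $Ec_0^N(0)\le\Gamma(d)$.

The increasing limits $c_n$ satisfy the same recursion. In particular,
$$c_n(R_n)=g_n+E[c_{n+1}(R_{n+1})^+\mid\mathcal F_n].$$
By forward induction, each $c_n(R_n)$ is integrable. Also $c_n(x)+x$ is nonincreasing and at least $1$. So $b_n=\inf\{x:c_n(x)\le0\}$ lies in $[1,\infty)$, and $c_n$ is positive below $b_n$ and negative above it.

Define $\alpha_n$ as in Section 5, with $c_n$ in place of $C_n$. Telescoping gives, for feasible $T$,
$$\Gamma(d)\ge Ec_0(0)\ge\mathcal L(T\wedge N)+E\sum_{n<N}\alpha_n\ge E(T\wedge N)+E\sum_{n<N}\alpha_n .$$
For a minimax rule this forces $\alpha_n=0$ for all $n$, which gives (6). ∎

### Proof of Theorem 4

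**(a)** The weights are deterministic because $\mathcal G$ is trivial. Since the data are i.i.d., so are the $\Lambda_n$, and hence $c_n$ and $b_n$ are deterministic. As $b_n>0$ and $\Lambda_n$ is atomless and independent of the past, $P(R_n=b_n)=0$. So the two bounds in (6) agree.

**(b)** The SRP rule stops when $S_{n+1}=(1+S_n)\Lambda_{n+1}$ reaches a threshold $\nu$. Its starting value $S_0$ is drawn independently from the quasi-stationary law. That law is atomless, because $\Lambda_1$ is. The run length is geometric, so $P(T=1)\in(0,1)$.

If SRP were minimax, then by (a) the event $\{T=1\}$ would be independent of $S_0$. But $r\mapsto P((1+r)\Lambda_1\ge\nu)$ takes each value in $(0,1)$ at most once, because the support of $\Lambda_1$ is an interval. This is a contradiction.

**(c)** Fix a large $d$ and let $\theta\downarrow0$. Let $T$ be the minimax rule and $\gamma=ET$. We show that $T$ stops at time $1$ too rarely to be an equalizer.

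For small $\theta$, Lemma 1(a) holds with $K=2$, so $P(T>n)\le(7/8)^{\lfloor n/m\rfloor}$. By Cauchy–Schwarz, for $k=0,1$,
$$\sum_n|P_k(T>n)-P(T>n)|\le\sum_n(e^{n\theta^2}-1)^{1/2}P(T>n)^{1/2}\le C\theta d^{3/2}$$
for small $\theta$, where $C$ is an absolute constant. Since $E_0T\le d\le\gamma$, it follows that
$$0\le\gamma-d\le C\theta d^{3/2},\qquad E_1(T-1)^+\to d-1. \tag{15}$$

*A lower bound on $b_1$.* In the stopping problem defining $c_1(x)$, run a copy of $T\wedge k$ on $X_2,X_3,\dots$. It earns $E(T\wedge k)-xE_0(T\wedge k)$, plus nonnegative multiples of its slacks. So $c_1(x)\ge\gamma-xd$, and $b_1\ge\gamma/d$.

*An upper bound on $w_0$.* Take an integer $t$ with $1\le t\le d/4$. Let $S$ stop at time $t$ if $X_1+\dots+X_t>0$, and otherwise run a fresh copy of $T$. This rule is feasible: the constraints at times $\ge t$ are inherited from $T$, and earlier delays are at most $t+d/2$.

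Put $\psi=\Phi(\theta\sqrt t)$, where $\Phi$ is the normal distribution function. Then $ES=t+\gamma/2$ and $E_0S\le t+(1-\psi)d$. Inequality (5) gives
$$t+\gamma/2+w_0(d\psi-t)\le\gamma .$$

Since $R_1=w_0\Lambda_1$, the two bounds show that $T=1$ forces
$$e^{\theta X_1-\theta^2/2}\ge\frac{\psi-t/d}{1/2-t/\gamma}. \tag{16}$$
By (15), the numerator exceeds the denominator by at least
$$\theta\big(\sqrt{t/2\pi}-Ct/\sqrt d\,\big)+o(\theta).$$
Choose $t=\lfloor\eta d\rfloor$, where $0<\eta\le1/4$ is an absolute constant with $C\sqrt\eta\le1/10$. The bracket is then at least $0.29\sqrt t$. The denominator in (16) lies in $(0,1/2]$, so for small $\theta$, (16) implies $X_1\ge\sqrt t/2$.

Hence $P(T>1)\ge\Phi(\sqrt t/2)\ge1-1/(2d)$, provided $d\ge d_0$. By (15),
$$\limsup_{\theta\downarrow0}E_1[T-1\mid T>1]\le\frac{d-1}{1-1/(2d)}<d-\tfrac12. \qquad∎$$

## 8. Proof of Theorem 5

Let $T$ be the given rule and $d$ its risk. It suffices to find $T'$ with risk at most $d$ and $ET'>ET$. Indeed, take the minimum of $T'$ and an independent exponential time of rate $\lambda$. By Jensen's inequality its risk is at most $(1-e^{-\lambda d})/\lambda<d$. For small $\lambda$ its mean still exceeds $ET$.

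The main idea is that these rules sometimes raise an alarm on very weak evidence while the delay constraint is slack. Postponing such alarms costs almost nothing. We use the fact that Wiener measure gives positive mass to every uniform neighbourhood of a continuous path starting at $0$.

### (a) Two-sided CUSUM

Let $D_i(y)$ be the mean time to alarm from the state $y=(y^1,y^2)$ under drift $\theta_i$. The alarm time is pathwise nonincreasing in $y$, so $d=\max_iD_i(0,0)$.

Put $h=\min(h_1,h_2)$ and $\epsilon=h/9$. A start at $(\epsilon,0)$ alarms strictly earlier than a start at $(0,0)$ on steeply rising paths. The same holds for $(0,\epsilon)$ on steeply falling paths. So there is $c\in(0,d]$ with
$$D_i(y)\le d-c\quad\text{whenever }\max(y^1,y^2)\ge\epsilon. \tag{17}$$

Let
$$F_0=\{T>2,\ y_2\in[0,h/2]^2,\ |\xi_2-\xi_1|\le h\}.$$
On $F_0$ we have $L^i_{1,2}D_i(y_2)\ge c_0$ for a constant $c_0>0$. For $0<\eta\le c_0/c$ put
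$$G=F_0\cap\{\max(y_t^1,y_t^2)\ge\epsilon\text{ for }1\le t\le T\}\cap\{L^i_{1,T}\le\eta\text{ for } i=1,2\}\in\mathcal F_T.$$

We claim that $P(G)>0$. Take a path that zigzags between $0$ and $h/3$ with slopes $\pm v$ for a long time, and then rises with slope $v$ until $y^1$ exceeds $h_1+1$.

* During the zigzag, $y^1,y^2\le h/3$.
* After the first stroke, $\max(y^1,y^2)\ge h/6-O(1/v)$, which exceeds $\epsilon$ for large $v$.
* The path is bounded independently of the zigzag's duration. So $\log L^i_{1,T}=\theta_i(\xi_T-\xi_1)-\theta_i^2(T-1)/2$ is below $\log\eta$ if the zigzag lasts long enough.

A small uniform neighbourhood of this path lies in $G$, which proves the claim.

Choose an $\mathcal F_1$-measurable $\zeta$ such that $F=F_0\cap\{\xi_2-\xi_1\le\zeta\}$ satisfies
$$P(F\mid\mathcal F_1)=(c\eta/c_0)\,P(G\mid\mathcal F_1).$$
This is possible because $G\subset F_0$ and the increment has a continuous conditional law. Define the stopping time $T'=2$ on $F$, and $T'=T+c1_G$ off $F$.

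*Change at $s\ge1$.* If $T\le s$, the remaining delay is at most $c\le d$. If $T>s$, its conditional mean is at most $D_i(y_s)+cP_s^i(G\mid\mathcal F_s)$. The second term vanishes unless (17) applies, so the sum is at most $d$.

*Change at $s<1$.* The delay does not increase, because
$$E_1^i[T'-T\mid\mathcal F_1]\le c\eta P(G\mid\mathcal F_1)-c_0P(F\mid\mathcal F_1)=0.$$

*No change.* The mean remaining run length from any state is at most $ET$. Hence
$$ET'-ET\ge cP(G)-(c+ET)P(F)=cP(G)\big(1-(c+ET)\eta/c_0\big).$$
This is positive for small $\eta$. ∎

### (b) Shiryaev–Roberts rules

By scaling and symmetry, take $\theta=\sqrt2$. Before the change, $R$ has generator $\mathcal A=\partial_x+x^2\partial_x^2$. After it, the generator is $\mathcal A+2x\partial_x$. The function
$$u(x)=\int_0^\infty\frac{se^{-s}}{1+xs}\,ds$$
is smooth and positive on $[0,\infty)$, and it satisfies
$$x^2u'+(1+2x)u=1. \tag{18}$$
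By Itô's formula, the mean post-change delay from state $x$ is $D(x)=\int_x^\nu u$.

**Random head start.** Suppose $R_0$ is not a.s. constant. Write its law as that of $g(N)$, with $N$ standard normal and $g$ nondecreasing. Put $\Psi(s)=E\,D(g(N+s))$. This function is smooth, with $\Psi(0)\le d$ and $\Psi'(0)=E[N\,D(g(N))]<0$.

Let $T'$ wait until time $h$ and then run the SR rule with head start $g(\xi_h/\sqrt h)$. Then $ET'=ET+h$. For a change at $t\ge h$, the conditional delay is that of $T$ at $t-h$. For $t<h$ it is
$$h-t+\Psi\big(\sqrt2\,(h-t)/\sqrt h\big)\le\Psi(0)+(h-t)\big(1-|\Psi'(0)|/\sqrt{2h}\big)\le d,$$
provided $h$ is small. So $T'$ is the required rule.

**Fixed head start $r$.** We first show that $T$ is not an equalizer. The function
$$\varphi(t)=E[D(R_t)-d;\,T>t]=E_t(T-t)^+-dP(T>t)$$
is right-continuous and nonpositive. Since $P(T\le t)=o(t^3)$ as $t\downarrow0$, iterating Dynkin's formula gives
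$$\varphi(t)=D(r)-d+\sum_{k=1}^3\mathcal A^kD(r)\,\frac{t^k}{k!}+o(t^3).$$
From (18),
$$\mathcal AD=2xu-1,\qquad \mathcal A(xu)=3u+2xu-2,\qquad \mathcal Au=-4xu'-2u.$$

Suppose $\varphi\equiv0$. Then $\mathcal AD(r)=\mathcal A^2D(r)=0$, which gives $u(r)=1/3$ and $r=3/2$. By (18), $u'(r)=-4/27$. Hence $\mathcal A^3D(r)=6\,\mathcal Au(r)=4/3\ne0$, a contradiction. So $\varphi\le-c<0$ on some interval $[a,b]$ with $0<a<b$.

Put $b'=(a+b)/2$ and $F=\{T>a,\ R_a\le\nu/2\}$. Then $P(F)>0$. For $\eta>0$ let
$$G=F\cap\{T\le b',\ L_{a,T}\le\eta\}.$$
We claim that $P(G\mid\mathcal F_a)\ge p$ on $F$, for a constant $p>0$. Take a path of $\log L_{a,t}$ on $[a,b']$ with three phases:

1. It falls to a very low level, in time less than $\min(\nu/8,(b'-a)/4)$.
2. It stays there for time $\tau=(b'-a)/2$.
3. It rises by $\log^+(4\nu/\tau)$.

Near this path and on $F$, we have $R<\nu$ during the fall and $R_{b'}>\nu$. If the level is low enough, then $L_{a,t}\le\eta$ after the fall. The neighbourhood is independent of $\mathcal F_a$, which proves the claim.

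For $\delta>0$ put
$$e=\frac{\delta\,1_G}{P(G\mid\mathcal F_a)},\qquad q=\frac{\delta\eta}{D(\nu/2)},$$
with $e=0$ off $G$. Take $\delta$ so small that $e\le\min(c,b-b')$ and $q\le1/2$. On $\{T>a\}$, let $T'$ stop at $a$ with probability $q$, using an independent coin. In all other cases let $T'=T+e$.

*Change at $t\ge a$.* The coin multiplies the numerator and denominator of the conditional delay by $1-q$, so it suffices to consider $T+e$. For $t\ge b$, its conditional delay equals that of $T$. For $a\le t<b$,
$$E_t(T+e-t)^+\le E_t(T-t)^++c\le dP(T>t)\le dP(T+e>t).$$

*Change at $t<a$.* The survival probability is unchanged, and
$$E_a[T'-T\mid\mathcal F_a]\le\big(\delta\eta-qD(\nu/2)\big)1_F=0.$$

*No change.* We have
$$ET'-ET\ge(1-q)\delta P(F)-q\,ET\ge\delta\Big(\frac{P(F)}2-\frac{\eta\,ET}{D(\nu/2)}\Big).$$
This is positive if $\eta$ was chosen small enough. ∎

## 9. Scope

The barrier and threshold in Theorem 2 come from the convergent iteration (2); no closed form is claimed. For $p>1$, Theorem 1 determines the rule off the boundary $\{C_n=0\}$. Randomization on that boundary is characterized, under (U), by feasibility and the conditions $\alpha_n=\beta_n=0$ of Section 5, but it is not constructed explicitly. The weights in Theorem 3 are obtained by separation rather than by a recursion. In continuous time, Theorem 5 excludes the standard candidates but does not construct the minimax rules.
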